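\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{{\noindent \bf Proof. }}

\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}

\newcommand{\N}{{\mathbb N}}


\begin{document}
\begin{titlepage}
\title{\bf EXTREMAL BOUNDS FOR\\ GRAPH--DIFFERENT PERMUTATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}

We sharpen bounds of K\"orner, Malvenuto and Simonyi on the largest number
$\kappa(G)$ of pairwise $G$--different permutations. For graphs with $\ell$
edges their upper bound $4^\ell$, so far improved only by a constant factor,
is lowered to $O(4^\ell/\sqrt{\ell})$, and the minimum of $\kappa$ is shown to
be $2\ell+1$ for every $\ell$. We also prove $\kappa(K_{a,a})=4^a a^{-o(1)}$,
so Tuza's bound on weakly cross--intersecting pairs of $a$--sets is nearly
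tight.
\end{abstract}
\end{titlepage}

\section{Introduction}

K\"orner and Malvenuto \cite{KM} asked for the largest number $\rho(n)$ of
permutations of $[n]=\{1,\dots,n\}$ any two of which {\em collide}, that is,
show consecutive integers in some position. They proved
$\rho(n)\le\binom{n}{\lfloor n/2\rfloor}$ and conjectured equality. This
question led K\"orner, Malvenuto and Simonyi \cite{KMS} to the following graph
invariant.

Let $G$ be a {\em natural graph}, a finite simple graph whose vertices are
positive integers. Two permutations $\pi,\sigma$ of $\N$ are
{\em $G$--different} if $\{\pi(p),\sigma(p)\}\in E(G)$ for some position $p$.
The largest size of a family of pairwise $G$--different permutations is
denoted by $\kappa(G)$. It is finite and is not affected by isolated vertices.
Put
$$K(\ell)=\max_{|E(G)|=\ell}\kappa(G),\qquad
  k(\ell)=\min_{|E(G)|=\ell}\kappa(G).$$
The results of \cite{KMS} on these two functions are
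\begin{equation}\label{eq:oldK}
3^\ell\le K(\ell)\le 4^\ell
\end{equation}
and
\begin{equation}\label{eq:oldk}
k(\ell)=2\ell+1\quad\mbox{for }\ell>150.
\end{equation}
The lower bound in (\ref{eq:oldK}) is expected to be the truth.

\begin{conj}\label{conj:three} {\rm (\cite{KMS})}
The equality $K(\ell)=3^\ell$ holds for all $\ell$.
\end{conj}

The best upper bound known to us is due to Golowich, Kim and Zhou \cite{GKZ},
who proved $K(2)=9$ and $K(\ell)<\frac{9}{16}\,4^\ell$ for $\ell\ge3$. Our main
result shows that $4^\ell$ is not the right order of magnitude. We prove
\begin{equation}\label{eq:new}
K(\ell)\le\frac{5\cdot4^\ell}{4+\sqrt{2\ell+1}}.
\end{equation}
We also verify Conjecture~\ref{conj:three} for families in which no two
permutations differ solely by interchanging the endpoints of edges. Next we
remove the restriction on $\ell$ from (\ref{eq:oldk}), as anticipated in
Remark~1 of \cite{KMS}, and show that stars are the only extremal graphs.

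Both $\ell$ independent edges and the complete bipartite graph $K_{\ell,\ell}$
receive the bound $4^\ell$ from the general estimate
$\kappa(G)\le\chi(G)^{|V(G)|}$ of \cite{KMS}. One might therefore expect a
saving as in (\ref{eq:new}) for all bipartite graphs. We will see that there is
none, since
\begin{equation}\label{eq:bip}
\kappa(K_{a,a})=4^a a^{-o(1)}.
\end{equation}
Earlier constructions gave only the order $4^a/\sqrt a$, see \cite{KNPV}.

Two questions remain unresolved. Conjecture~\ref{conj:three} is still open, and
(\ref{eq:new}) does not lower the exponential growth rate $4$. Nor do we improve
the bounds on $\rho(n)$. The lower bound $10^{n/4-O(1)}$ of \cite{KMS} was
raised to about $1.8155^n$ by Brightwell et al.\ \cite{BCF} and to about
$2^{0.867n}$ by K\"orner, Nair and Ng \cite{KNN} (cf.\ \cite{FK}), and as far
as we know this is still the record.

These problems belong to the zero--error information theory initiated by
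Shannon \cite{Sh}. In that language $K(\ell)$ is the size of an optimal code of
length $\ell$ whose letters are ordered pairs of distinct integers, two letters
being distinguishable if one starts where the other ends. The bound $4^\ell$ is
Shannon's fractional packing bound for this channel.

\section{Natural graphs with a given number of edges}

We use three further facts from \cite{KMS}, numbered as in its arXiv version:
$K(\ell)=\kappa(\ell K_2)$ (Corollary~1), $\kappa(K_{1,r})=2r+1$
(Proposition~4), and $\kappa(K_3)\ge12$ (Proposition~2).

Let the edges of $\ell K_2$ be $\{2i-1,2i\}$ for $i\in[\ell]$. For a
permutation $\pi$, write $a_i(\pi)$ and $b_i(\pi)$ for the positions of $2i-1$
and $2i$. We say that $\pi$ and $\sigma$ {\em meet at $i$} if
\begin{equation}\label{eq:meet}
a_i(\pi)=b_i(\sigma)\quad\mbox{or}\quad b_i(\pi)=a_i(\sigma).
\end{equation}
Thus two permutations are $\ell K_2$--different exactly when they meet at some
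$i$.

Given a set $U$ of positions, the permutations with $a_i\in U$ and
$b_i\notin U$ never meet at $i$. A random $U$ retains a quarter of any family,
whence $K(\ell)\le4K(\ell-1)$. This is the induction used in \cite{GKZ}. Our
improvement comes from choosing $i$ and $U$ with regard to the family. For some
$i$, about one pair in $\ell$ or more meets at $i$. The positions $a_i$ and
$b_i$ are then somewhat concentrated, and concentration yields a better $U$.

\begin{lem}\label{lem:cut}
Let $(a,b)$ be a random ordered pair of distinct elements of a finite set $V$.
Put
$$c_p=\frac{\Pr(a=p)+\Pr(b=p)}{2},\qquad s=\Big(\sum_{p\in V}c_p^2\Big)^{1/2}.$$
Then some $U\subseteq V$ satisfies
$$\Pr(a\in U,\ b\notin U)\ge\frac14\cdot\frac{(1+s)^2}{1+2s}.$$
\end{lem}

\proof
For $z\in{\mathbb R}^V$ let $Q(z)$ be the expectation of $z_az_b$. As $a\ne b$,
this quadratic form is affine in each coordinate. Its minimum on $[-1,1]^V$ is
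therefore attained at a vector $z^*\in\{-1,1\}^V$. Denote the minimum by
$-\eta$. We have $\eta\ge0$ because $Q(0)=0$, and by homogeneity
\begin{equation}\label{eq:hom}
Q(z)\ge-\eta\,\|z\|_\infty^2\quad\mbox{for all }z\in{\mathbb R}^V.
\end{equation}
Since $\Pr(z^*_a\ne z^*_b)=(1+\eta)/2$, one of the sets $\{p: z^*_p=1\}$ and
$\{p: z^*_p=-1\}$, taken as $U$, gives $\Pr(a\in U,\ b\notin U)\ge(1+\eta)/4$.
It remains to prove $\eta\ge s^2/(1+2s)$.

For $g\in\{-1,1\}^V$ put $\Delta(g)=\sum_p c_pg_p$, so that $g_a+g_b$ has
expectation $2\Delta(g)$. Let $\tau=1/(1+s)$ and apply (\ref{eq:hom}) to the
vector with coordinates $g_p-\tau\Delta(g)$. This gives
$$Q(g)-(2\tau-\tau^2)\Delta(g)^2\ge-\eta\,\big(1+\tau|\Delta(g)|\big)^2.$$
Now average over all $g\in\{-1,1\}^V$. The average of $Q(g)$ is $0$, that of
$\Delta(g)^2$ is $s^2$, and hence that of $|\Delta(g)|$ is at most $s$. We
obtain
$$(2\tau-\tau^2)s^2\le\eta\,(1+\tau s)^2.$$
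Here $2\tau-\tau^2=(1+2s)/(1+s)^2$ and $1+\tau s=(1+2s)/(1+s)$, so
$\eta\ge s^2/(1+2s)$.
\hfill$\Box$

\begin{lem}\label{lem:rec}
For every $\ell\ge2$
$$K(\ell)\le4\left(1-\frac{1}{(1+\sqrt{2\ell+1})^2}\right)K(\ell-1).$$
\end{lem}

\proof
Let $C$ be a family of $N=K(\ell)$ pairwise $\ell K_2$--different permutations.
By (\ref{eq:oldK}) we have $N\ge3^\ell\ge2\ell+1$. Choose $\pi$ and $\sigma$
from $C$ uniformly and independently. They are distinct with probability
$1-1/N\ge2\ell/(2\ell+1)$, and in that case they meet somewhere. So there is an
$i$ at which they meet with probability at least $2/(2\ell+1)$.

Consider the random pair $(a,b)=(a_i(\pi),b_i(\pi))$, with $c_p$ and $s$ as in
Lemma~\ref{lem:cut}. By (\ref{eq:meet}),
$$\frac{2}{2\ell+1}\le2\sum_p\Pr(a=p)\Pr(b=p)\le2\sum_pc_p^2=2s^2.$$
Hence $s\ge1/r$, where $r=\sqrt{2\ell+1}$. The function
$(1+s)^2/(1+2s)=1+s^2/(1+2s)$ is increasing, so Lemma~\ref{lem:cut} provides a
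set $U$ for which
$$C'=\{\pi\in C:\ a_i(\pi)\in U,\ b_i(\pi)\notin U\}$$
has at least $\frac N4\cdot\frac{(r+1)^2}{r(r+2)}$ members. No two of them meet
at $i$. They are therefore pairwise different with respect to the other
$\ell-1$ edges, and $|C'|\le K(\ell-1)$. Since $r(r+2)=(r+1)^2-1$, the lemma
follows.
\hfill$\Box$

\medskip
We can now prove our main result.

\begin{prop}\label{prop:main}
For every $\ell\ge1$
$$K(\ell)\le\frac{5\cdot4^\ell}{4+\sqrt{2\ell+1}}.$$
\end{prop}

\proof
For $\ell=1$ we have $K(1)=3<20/(4+\sqrt3)$. Let $\ell\ge2$, and put
$r=\sqrt{2\ell+1}$ and $r'=\sqrt{2\ell-1}$. By Lemma~\ref{lem:rec} and
induction it is enough to check that
$$1-\frac1{(1+r)^2}\le\frac{4+r'}{4+r}=1-\frac{2}{(r+r')(4+r)},$$
that is, $(r+r')(4+r)\ge2(1+r)^2$. As $r'>r-1$ and $r>2$,
$$(r+r')(4+r)>(2r-1)(4+r)=2(1+r)^2+3(r-2)>2(1+r)^2.$$
\hfill$\Box$

\medskip
\par\noindent{\bf Remark 1.}
Started from the value $K(2)=9$ of \cite{GKZ}, Lemma~\ref{lem:rec} gives
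$K(3)\le33$ and $K(4)\le123$, and it improves the bound of \cite{GKZ} for every
$\ell\ge3$. Lemma~\ref{lem:cut} is asymptotically sharp. If $(a,b)$ is uniform
on the ordered pairs of distinct elements of a set of odd size $t$, then
$s^2=1/t$ and the best $U$ achieves $(1+s^2)/4$. This is the example that makes
Edwards' bound on maximum cuts \cite{Ed} tight.
\hfill$\Diamond$

\medskip
Let us see what a counterexample to Conjecture~\ref{conj:three} would have to
contain. If both equalities in (\ref{eq:meet}) hold, then $\pi$ and $\sigma$
have the endpoints of the $i^{\rm th}$ edge in the same two positions, in
opposite order. We call $\pi$ and $\sigma$ {\em simply different} if for some
$i$ exactly one of the two equalities holds. For this relation the conjectured
value is correct. The proof uses Lov\'asz's method of orthonormal
representations \cite{Lo}.

\begin{prop}\label{prop:simple}
The largest size of a family of pairwise simply different permutations is
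$3^\ell$.
\end{prop}

\proof
The construction of \cite{KMS} reserves three positions for each $i$ and writes
there one of the three cyclic shifts of $(2i-1,2i,\star)$, where $\star$ stands
for a non--vertex. The resulting $3^\ell$ permutations are pairwise simply
different.

For the upper bound, take orthonormal vectors $e_0,e_1,e_2,\dots$ and put
$$u_\pi=\bigotimes_{i=1}^\ell\big(e_0+e_{a_i(\pi)}-e_{b_i(\pi)}\big).$$
Suppose that $a_i(\pi)=b_i(\sigma)$ and $b_i(\pi)\ne a_i(\sigma)$. Then also
$a_i(\pi)\ne a_i(\sigma)$ and $b_i(\pi)\ne b_i(\sigma)$, so the $i^{\rm th}$
factors of $u_\pi$ and $u_\sigma$ have inner product $1-1=0$. The other case is
symmetric. Thus a pairwise simply different family $C$ yields pairwise
orthogonal vectors. Each has squared norm $3^\ell$ and inner product $1$ with
the unit vector $e_0\otimes\dots\otimes e_0$. Bessel's inequality gives
$|C|\,3^{-\ell}\le1$.
\hfill$\Box$

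\medskip
We turn to the minimum. The recursion in the next proof is a familiar one, see
\cite{KM} and \cite{GKZ}.

\begin{prop}\label{prop:min}
If $G$ has $\ell\ge1$ edges, then $\kappa(G)\ge2\ell+1$. Equality holds if and
only if $G$ is the star $K_{1,\ell}$, apart from isolated vertices. In
particular, $k(\ell)=2\ell+1$ for every $\ell$.
\end{prop}

\proof
For every edge $\{u,v\}$ of $G$ we have
\begin{equation}\label{eq:split}
\kappa(G)\ge\kappa(G-u)+\kappa(G-v).
\end{equation}
Indeed, take an optimal family for $G-u$. In each of its members move the
vertices of $G-u$ one place to the right, put $u$ in the first position, and
fill the other positions arbitrarily. Do the same for $v$. Two permutations
from different families are $G$--different in the first position, and this
proves (\ref{eq:split}).

We use induction on $\ell$, noting that a graph without edges has $\kappa=1$.
If every two edges of $G$ intersect, then the edges form a star or a triangle.
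For a star $\kappa(G)=2\ell+1$, and for a triangle $\kappa(G)\ge12>7$.
Otherwise some edge $\{u,v\}$ is disjoint from another edge. The degrees of its
endpoints then satisfy $d(u)+d(v)\le\ell$, and (\ref{eq:split}) gives
$$\kappa(G)\ge\big(2(\ell-d(u))+1\big)+\big(2(\ell-d(v))+1\big)\ge2\ell+2.$$
\hfill$\Box$

\section{Related problems}

\subsection{Covering by line graphs}

In the line graph of a digraph, two arcs are adjacent if the head of one is the
tail of the other. Let $h(M)$ be the least number of line graphs of digraphs,
multiple arcs allowed, that cover the edges of $K_M$. By Proposition~7 of
\cite{KMS}, $h(M)$ is the least $\ell$ with $K(\ell)\ge M$, so that
$h(M)\ge\log_4M$. Proposition~\ref{prop:main} adds an unbounded second term.

\begin{cor}
For every $M\ge2$
$$h(M)\ge\log_4M+\tfrac12\log_4\log_4M-1.$$
\end{cor}

\proof
For $\ell=h(M)$ we have $M\le K(\ell)\le4^{\ell+1}/\sqrt\ell$. Take logarithms
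and use $\ell\ge\log_4M$.
\hfill$\Box$

\subsection{Complete bipartite graphs}

By a {\em word} we mean an assignment of $+1$ to $a$ positions and of $-1$ to
$a$ further positions. Two words {\em conflict} if they give opposite signs to
some position. Placing the two vertex classes of $K_{a,a}$ on the positive and
the negative positions, we see that $\kappa(K_{a,a})$ is the largest size of a
family of pairwise conflicting words.

Such families are known as {\em weakly cross--intersecting} systems of pairs of
$a$--sets. Tuza \cite{Tu} proved the upper bound $4^a$. Kir\'aly, Nagy,
P\'alv\"olgyi and Visontai \cite{KNPV} constructed systems of size
$(2-o(1))\binom{2a}{a}$, and Wagner \cite{Wa} found a small example exceeding
$2\binom{2a}{a}$ by computer. We show that Tuza's bound is correct up to a
factor $a^{o(1)}$.

Our words will leave some blocks of positions unused, and the freedom to choose
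these blocks provides the gain over $\binom{2a}{a}$. Since the signs of a word
sum to zero, two words without a conflict must have exchanged two blocks of
nearly equal sum. The next lemma detects such an exchange with few colors. It
combines the parity argument by which \cite{KMS} bounds $\kappa(K_n)$ with the
classical coloring of shift graphs, see \cite{HE}.

For positive integers $m,L,h,d$ let $W(m,L,h,d)$ be the set of sequences
$v=(v_0,\dots,v_m)$ with the following properties:
\begin{itemize}
\item one entry is $\star$, and the others are integers of absolute value at
most $h$;
\item no closed interval of length $d$ contains more than $L$ of the integer
entries, counted with multiplicity.
\end{itemize}
Two such sequences $v,w$ are {\em neighbors} if there are indices $i\ne j$ with
$v_i=w_j=\star$, $|v_j-w_i|\le d$, and $v_n=w_n$ for all $n\ne i,j$.

\begin{lem}\label{lem:color}
Let $M=\lceil\log_2((2h+1)(m+1))\rceil$. The set $W(m,L,h,d)$ can be colored
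with $2M^{L+1}$ colors so that neighbors receive different colors.
\end{lem}

\proof
For integers $0\le x<y<2^M$ let $\phi(x,y)\in\{0,\dots,M-1\}$ be the place of
the highest binary digit in which $x$ and $y$ differ. If $x<y<z$, then $y$ has
the digit $1$ in place $\phi(x,y)$ and the digit $0$ in place $\phi(y,z)$. Hence
\begin{equation}\label{eq:shift}
\phi(x,y)\ne\phi(y,z).
\end{equation}

Give each integer entry $v_n$ the {\em key} $(m+1)(v_n+h)+n$. The keys are
distinct integers in $[0,2^M)$, and they order the entries by value, with ties
broken by index. Let $x_1<\dots<x_m$ be the keys of $v$. The color of $v$ has
two parts.
\begin{itemize}
\item[(i)] The parity of the permutation of $\{0,\dots,m\}$ that lists the
indices of the integer entries by increasing key and ends with the index of
$\star$.
\item[(ii)] For each residue class modulo $L+1$, the sum modulo $M$ of
$\phi(x_n,x_{n+1})$ over the $n\in[m-1]$ in that class.
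\end{itemize}
There are at most $2M^{L+1}$ colors.

Let $v,w$ be neighbors, with $i,j$ as in the definition, and let
$y_1<\dots<y_m$ be the keys of $w$. The two sets of keys differ only in that
the key $x_p$ of $v_j$ is replaced by the key of $w_i$. By symmetry we may
assume that the latter is the larger one. Let $t$ be the number of common keys
lying between these two. Then $y_n=x_n$ for $n<p$ and for $n>p+t$, while
$y_n=x_{n+1}$ for $p\le n<p+t$.

If $t=0$, the two permutations in (i) differ by the transposition of $i$ and
$j$, so their parities differ.

Suppose $t\ge1$. The entries of $v$ with keys $x_p,\dots,x_{p+t}$ lie in the
interval $[v_j,w_i]$, whence $t+1\le L$. The terms $\phi(x_n,x_{n+1})$ and
$\phi(y_n,y_{n+1})$ agree unless $p-1\le n\le p+t$. This range consists of at
most $L+1$ consecutive integers, so $p$ is its only member in the residue class
of $p$. Finally $x_p<x_{p+1}=y_p<y_{p+1}$, and (\ref{eq:shift}) gives
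$\phi(x_p,x_{p+1})\ne\phi(y_p,y_{p+1})$. Thus the sums in (ii) differ for the
class of $p$.
\hfill$\Box$

\begin{prop}\label{prop:bip}
For every $\varepsilon>0$ and all sufficiently large $a$
$$4^a a^{-\varepsilon}\le\kappa(K_{a,a})\le4^a.$$
\end{prop}

\proof
Only the lower bound needs proof. Fix an integer $L\ge3$, let $a$ tend to
infinity, and put
$$R=\big\lfloor(a/2)^{1/(2L+1)}\big\rfloor,\qquad
  m=\big\lfloor R^{1-2/L}\big\rfloor,\qquad \lambda=\lceil\ln a\rceil.$$
For each {\em level} $s\in[L]$ take $m+1$ blocks of $R^{2s}$ positions each. We
have $m\sum_{s=1}^LR^{2s}\le2R^{2L+1}\le a$. Add one further block $B$ of
$2a-m\sum_{s=1}^LR^{2s}\ge a$ positions. All the blocks are disjoint.

Consider the words obtained by omitting one block on each level and giving
signs with sum zero to the remaining $2a$ positions. Their number is
$(m+1)^L\binom{2a}{a}$. For such a word let $v^s$ be the sequence of its block
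sums on level $s$, with $\star$ for the omitted block. Put
$$h_s=\lambda R^s,\qquad d_s=4\lambda R^{s-1},$$
and call the word {\em good} if $v^s\in W(m,L,h_s,d_s)$ for every $s\in[L]$.

We first show that almost all of these words are good. Fix the omitted blocks
and, for the moment, choose the $2a$ signs independently and uniformly. A sum
of $T$ such signs takes any given value with probability at most $T^{-1/2}$. By
Hoeffding's inequality, it exceeds $\lambda\sqrt T$ in absolute value with
probability at most $2e^{-\lambda^2/2}$. If $L+1$ given block sums on level $s$
lie in an interval of length $d_s$, then the last $L$ of them are within $d_s$
of the first. This has probability at most
$$\big((2d_s+1)R^{-s}\big)^L\le(9\lambda/R)^L.$$
So the probability that $v^s\notin W(m,L,h_s,d_s)$ for some $s$ is at most
$$2Lm\,e^{-\lambda^2/2}+L\,m^{L+1}(9\lambda/R)^L=o(1),$$
where we used $m^{L+1}\le R^{L-1}$. This event does not involve the block $B$.
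Whatever the signs outside $B$ are, the total sum is zero with probability at
most $a^{-1/2}$. Hence, for each choice of the omitted blocks, the number of
words that are not good is $o(4^a/\sqrt a)=o\big(\binom{2a}{a}\big)$.

Color each good word by the $L$--tuple of colors that Lemma~\ref{lem:color}
assigns to $v^1,\dots,v^L$. This uses $O\big((\log a)^{L(L+1)}\big)$ colors. We
claim that distinct good words of the same color conflict.

Take two distinct good words without a conflict, with sequences $v^s$ and
$w^s$. They agree on every block used by both, so they cannot omit the same
blocks. Let $s$ be the highest level on which the omitted blocks differ, say
$v^s_i=w^s_j=\star$. Both words have total sum zero. In the difference of the
two totals, the block $B$ and the levels above $s$ contribute nothing. Level
$s$ contributes $v^s_j-w^s_i$, and each level $r<s$ contributes at most $2h_r$
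in absolute value. Therefore
$$|v^s_j-w^s_i|\le2\sum_{r<s}h_r\le d_s.$$
Thus $v^s$ and $w^s$ are neighbors and receive different colors. This proves
the claim.

Taking the largest color class, we obtain
$$\kappa(K_{a,a})\ge
\Omega\left(\frac{m^L}{(\log a)^{L(L+1)}}\binom{2a}{a}\right)
=4^a\,a^{\frac{L-2}{2L+1}-\frac12-o(1)}
=4^a\,a^{-\frac{5}{4L+2}-o(1)}.$$
It remains to choose $L$ with $5/(4L+2)<\varepsilon$.
\hfill$\Box$

\medskip
\par\noindent{\bf Remark 2.}
The path on $2a$ vertices contains $aK_2$ and is contained in $K_{a,a}$. By
Propositions~\ref{prop:main} and \ref{prop:bip}, the bound $4^a$ is off by a
power of $a$ for the smaller graph but not for the larger one. We do not know
whether it is off by a power of $a$ for the path, which is the case relevant to
colliding permutations. Whether $\kappa(K_{a,a})=o(4^a)$, a question from
\cite{KNPV}, also remains open.
\hfill$\Diamond$

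\end{document}
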